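\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CN}{\mathcal N}
\newcommand{\CG}{\mathcal G}
\newcommand{\CS}{\mathcal S}
\newcommand{\CR}{\mathcal R}
\newcommand{\CA}{\mathcal A}
\newcommand{\RM}{\mathrm M}
\newcommand{\Mn}{\mathrm M^{\rm naive}}
\newcommand{\Mp}{\mathrm M^{\rm pair}}
\newcommand{\Mf}{\mathrm M^{\rm flat}}
\newcommand{\Fl}{\mathscr F\!\ell}
\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\SL}{\mathrm{SL}}
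\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tw}{\mathbin{\widetilde\times}}

\begin{document}
\title{On the flat closure of Rapoport--Zink local models for PEL type D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an even-dimensional quadratic space over a complete discretely valued field of odd residue characteristic. For every self-dual lattice chain in $V$, we give a moduli description over the base ring of the flat closure of the naive local model for $\GO(V)$. It is cut out by a bilinear version of the spin condition, which involves no choice of sign. We deduce that the naive local model is flat if and only if the chain contains exactly one vertex lattice. This sharpens the topological flatness theorem of Yang--Zachos--Zhao as far as is possible. We also determine when the flat closure is normal or Cohen--Macaulay, and we obtain flat moduli schemes of PEL type D over $\mathbb Z_p$.
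\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rapoport and Zink \cite{RZ} defined integral moduli schemes of PEL type, together with projective schemes that have the same singularities, now called naive local models. They conjectured that these are flat. G\"ortz \cite{Go} proved this for general linear groups, but Genestier found counterexamples for even orthogonal groups; see \cite[\S2.3]{PRS}. Two problems arise in type D. One is to decide at which levels the conjecture holds. The other is to find, at the remaining levels, the moduli problem represented by the schematic closure of the generic fiber. This \emph{flat closure} is taken as the definition of the local model in \cite[\S2.3]{PRS}.

The generic fiber has two geometric components. Pappas and Rapoport \cite{PR2} introduced a spin condition that selects one of them, in general after extending the base ring. The resulting schemes are flat by work of Yang \cite{Ya1,Ya2} for split forms and of Yang--Zachos--Zhao \cite{YZZ1} for ramified forms. Resolutions of spin local models are studied in \cite{YZZ2,YZZ3}, and moduli descriptions of v-sheaf local models of connected groups are given in \cite{LRVW}. For the naive model itself, these papers give topological flatness: at every level for ramified forms \cite{YZZ1}, and for a single vertex lattice for split forms \cite{Ya1}.

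In this paper we solve both problems, for all forms of even dimension and all levels. The flat closure is the union of the two spin local models, glued along a subscheme that is usually not reduced. Its special fiber usually has embedded components. Flatness therefore cannot be proved in the customary way, by showing that the special fiber is reduced.

\subsection{Main results}
Let $F_0$ be a complete discretely valued field with uniformizer $\pi_0$ and residue field $k$ of characteristic $p>2$. Let $(V,\phi)$ be a non-degenerate symmetric space over $F_0$ of dimension $2N\ge4$, and let $\CL$ be a self-dual periodic lattice chain in $V$. We call $\Lambda\in\CL$ a \emph{vertex lattice} if $\Lambda^\vee\subset\Lambda\subset\pi_0^{-1}\Lambda^\vee$; its \emph{type} is $\dim_k\Lambda/\Lambda^\vee$. Every member of $\CL$ is a multiple of a vertex lattice or of the dual of one.

For an $\CO_{F_0}$-algebra $R$, an $R$-point of the naive local model $\Mn_\CL$ is a family of rank $N$ local direct summands $\CF_\Lambda\subset\Lambda\otimes R$, compatible with inclusions and periodicity, such that $\CF_{\Lambda^\vee}=\CF_\Lambda^\perp$. The generic fiber is the orthogonal Grassmannian $\OGr(N,V)$. We denote its schematic closure by $\Mf_\CL$.

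A generator of $\wedge^{2N}V$ determines a Hodge operator $*$ on $\wedge^NV$, whose square is a scalar $c$. Put $a=*/\sqrt c$, and let $W_\pm$ be the eigenspaces of $a$. The spin local model $\RM^\pm_\CL$ is defined, over the integers of a field containing $\sqrt c$, by the conditions $\wedge^N\CF_\Lambda\subset(\wedge^N\Lambda\cap W_\pm)\otimes R$. Its generic fiber is one of the two components $\OGr(N,V)_\pm$. We use the following result.

\begin{thm}[{\cite[Theorem 1.5]{Ya2}, \cite[Theorem 1.3(1)]{YZZ1}}]\label{thm:input}
The scheme $\RM^\pm_\CL$ is flat, normal and Cohen--Macaulay, and its special fiber is reduced.
\end{thm}

The involution $a\otimes a=c^{-1}(*\otimes*)$ is defined over $F_0$ and commutes with the whole disconnected group $\GO(V,\phi)$. Let $\mathbb W\subset\wedge^NV\otimes\wedge^NV$ be its fixed space.

\begin{defn}
The \emph{paired spin local model} $\Mp_\CL$ is the closed $\CO_{F_0}$-subscheme of $\Mn_\CL$ on which
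\[
\wedge^N\CF_\Lambda\otimes\wedge^N\CF_{\Lambda'}\subset\bigl((\wedge^N\Lambda\otimes\wedge^N\Lambda')\cap\mathbb W\bigr)\otimes R
\qquad\text{for all }\Lambda,\Lambda'\in\CL .
\]
\end{defn}

In standard Pl\"ucker coordinates this is a system of binomial equations; see \eqref{eq:pair}.

\begin{thm}\label{thm:main}
Let $\CL$ be any self-dual periodic lattice chain in $V$.
\begin{enumerate}
\item The scheme $\Mp_\CL$ is flat over $\CO_{F_0}$. Equivalently, $\Mp_\CL=\Mf_\CL$.
\item The scheme $\Mn_\CL$ is flat over $\CO_{F_0}$ if and only if $\CL$ contains exactly one vertex lattice.
\item If $\CL$ contains a vertex lattice of type $0$, $1$, $2N-1$ or $2N$, then $\Mp_\CL$ is normal and Cohen--Macaulay. Otherwise its special fiber has an embedded component, and $\Mp_\CL$ is neither normal nor Cohen--Macaulay.
\end{enumerate}
\end{thm}

For ramified forms, \cite[Theorem 1.3(2)]{YZZ1} says that $\Mn_\CL$ and $\Mf_\CL$ have the same underlying space. Theorem \ref{thm:main} gives generators for the ideal of $\Mf_\CL$ in $\Mn_\CL$, and shows that this ideal vanishes precisely at maximal parahoric level.

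\begin{remark}
For one vertex lattice, the chart of $\Mn_\CL$ computed in \cite[\S5.1]{YZZ1} is, up to an affine space, a hypersurface section of the orthogonal monoid. The ``if'' part of (2) can therefore also be approached through the work of Cliff \cite{Cl} and Doty--Hu \cite{DH} on the coordinate ring of that monoid. We obtain it from (1).
\end{remark}

\subsection{Outline of the proof}
A rank invariant defines closed subschemes $Y_s\supset Y_{s+2}\supset\cdots$ of $\RM^-_{\CL,k}$. We filter the ideal of $\RM^+_{\CL,k}$ in $\Mp_{\CL,k}$ and show that the Hodge operator makes the graded pieces quotients of the sheaves $\CI_{Y_{s+2}}/\CI_{Y_s}$. This bounds the Hilbert polynomial of the special fiber by that of the generic fiber, which gives flatness.

To define these quotient maps we must control relations. In \S\ref{sec:schubert} we show that the relations among the generators of $\CI_{Y_{s+2}}/\CI_{Y_s}$ are generated by bilinear ones, each involving at most two vertex lattices. This adapts Ramanathan's use of Frobenius split diagonals \cite{Ra}, \cite[\S\S1.5, 3.5]{BK} and G\"ortz's use of splittings for local models \cite{Go}. The bilinear relations are then handled by a dimension count. The lower bound comes from the order of contact of $\RM^+$ and $\RM^-$ (\S\ref{sec:contact}). The upper bound comes from skew Howe duality and a computation of invariants of $\SL_2\times\SL_2$ over a valuation ring (\S\ref{sec:bilinear}). The proof is completed in \S\ref{sec:flat}.

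\subsection{Applications}
Improper similitudes exchange the two spin conditions, but they preserve the paired spin condition. The latter can thus be imposed on the moduli schemes of Rapoport--Zink over $\mathbb Z_p$ without changing the level group or the generic fiber. This gives their flat closures; see \S\ref{sec:app}.

\subsection{Notation}
Theorem \ref{thm:main} can be checked after an extension of $F_0$ of ramification index one, so in \S\S\ref{sec:models}--\ref{sec:flat} we take $k$ algebraically closed. We put $F=F_0(\pi)$ with $\pi^2=\pi_0$, and $\CO=\CO_F$. Unless stated otherwise, lattices and schemes are extended to $\CO$. A bar over a module, or a subscript $k$ on a scheme, denotes reduction modulo $\pi$.

\section{Naive, spin and paired spin local models}\label{sec:models}

Put $s_0=0$ if $V$ is split and $s_0=1$ otherwise, and let $n=N-s_0$. Then $V$ is the orthogonal sum of hyperbolic planes $V_c=\langle e_c,e'_c\rangle$, $1\le c\le n$, and, if $s_0=1$, of a plane $V_0=\langle f_1,f_2\rangle$ with Gram matrix $\mathrm{diag}(\pi_0,1)$. By \cite[\S2]{Ya1} and \cite[\S2]{YZZ1} we may assume that the vertex lattices of $\CL$ are the $\Lambda_i=\Lambda_i'\oplus\Lambda_i''$ for $i$ in a non-empty set $I\subset\{0,\dots,n\}$, where
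\[
\Lambda'_i=\langle \pi_0^{-1}e_c,\ e'_c\ (c\le i),\ \pi_0^{-1}f_1\rangle,\qquad
\Lambda''_i=\langle e_c,\ e_c'\ (c>i),\ f_2\rangle .
\]
Here $f_1,f_2$ are omitted if $s_0=0$. The type of $\Lambda_i$ is $m_i=2i+s_0$. We index local models by $I$, or by its non-empty subsets, and write $\CF_i=\CF_{\Lambda_i}$. The letter $s$ always denotes an element of $s_0+2\mathbb Z_{\ge0}$.

Let $H_i$ be the dual of $\wedge^N\Lambda_i$. Its elements give sections of $L_i=(\wedge^N\CF_i)^{-1}$. We write $H_i=\bigoplus_\ell H_{i,\ell}$, where the summand of \emph{level} $\ell=2r-m_i$ is dual to $\wedge^r\Lambda'_i\otimes\wedge^{N-r}\Lambda_i''$. The $\CO$-lattice $\pi\Lambda_i'\oplus\Lambda_i''$ is self-dual, so $a$ preserves its $N$-th exterior power, and it exchanges $r$ with $m_i-r$. Hence there is an involution $\theta$ of $H_i$, exchanging the levels $\ell$ and $-\ell$, such that
\[
\alpha\circ a=\pi^\ell\,\theta\alpha\qquad(\alpha\in H_{i,\ell}).
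\]

A scalar multiple of $a$ is an isomorphism $\wedge^N\Lambda\to\wedge^N\Lambda^\vee$, and it carries $\wedge^N\CF$ to $\wedge^N\CF^\perp$. So our conditions need only be imposed at vertex lattices. It follows that $\RM_I^\pm$ and $\Mp_I$ are cut out of $\Mn_I$ by
\begin{align}
\alpha&=\pm\pi^\ell\,\theta\alpha&&(\alpha\in H_{i,\ell},\ \ell\ge0),\label{eq:spin}\\
\alpha\beta&=\pi^{\ell+\ell'}\,\theta\alpha\;\theta\beta&&(\alpha\in H_{i,\ell},\ \beta\in H_{j,\ell'},\ \ell+\ell'\ge0),\label{eq:pair}
\end{align}
respectively, for $i,j\in I$. Let $\epsilon$ be the function equal to $\pm1$ on $\OGr(N,V)_\pm$. Then $\epsilon\pi^{s_0}$ is defined over $F_0$, and on the generic fiber
\begin{equation}\label{eq:eps}
\theta\alpha=\epsilon\pi^{-\ell}\alpha\qquad(\alpha\in H_{i,\ell}).
\end{equation}
In particular \eqref{eq:pair} holds there, and Theorem \ref{thm:input} gives $\RM^\pm_I\subset\Mf_I\subset\Mp_I$.

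Let $\bar H_{i,0}^\pm$ be the eigenspaces of $\theta$ on $\bar H_{i,0}$. Put
\[
Q_{i,s}=\bar H_{i,-s}\quad(s>0),\qquad Q_{i,0}=\bar H^-_{i,0}.
\]
By \eqref{eq:spin}, the ideal of $\RM^+_{I,k}$ in $\Mn_{I,k}$ is generated by the spaces $\theta Q_{i,s}$. The ideal of $\RM^-_{I,k}$ is generated by the $\bar H_{i,0}^+$ and the $\bar H_{i,\ell}$ with $\ell>0$.

For $y\in\Mn_I(k)$, the image of $\CF_i$ in the quadratic space $\bar\Lambda_i'$ is isotropic. If its dimension is $r$, we call $d_i(y)=m_i-2r\ge0$ the \emph{defect} at $i$. Thus $-d_i(y)$ is the largest level of a form in $\bar H_i$ that does not vanish at $y$. Put $d(y)=\min_id_i(y)$. Then
\begin{equation}\label{eq:both}
d(y)>0\quad\Longrightarrow\quad y\in\RM^+_{I,k}\cap\RM^-_{I,k}.
\end{equation}

\begin{remark}\label{rem:small}
In \cite{Ya2} the ranks $N\le3$ are left to direct verification. Flatness and reducedness for every $N\ge1$ also follow from the case of large $N$. Indeed, add a self-dual hyperbolic plane $\langle e,e'\rangle$ to all $\Lambda_i$ and $\Lambda_i^\vee$. Then $\CF\mapsto\CF\oplus\langle e\rangle$ makes $\RM_I^\pm$ a retract of an open subscheme of a spin local model of rank $N+1$, with retraction $\CF\mapsto(\CF\cap e'^\perp)\bmod e'$. Both properties pass to retracts.
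\end{remark}

\section{Schubert varieties in the special fiber}\label{sec:schubert}

\subsection{Frobenius splitting}
For $J\subset I$, the scheme $\Mn_{J,k}$ embeds in an ind-scheme of lattice chains over $k[[t]]$; see \cite[\S3]{Ya1} and \cite[\S4.1]{YZZ1}. Let $\Fl_J$ be the reduced connected component containing the connected scheme $\RM^-_{J,k}$. Since $p\ne2$, it is a partial affine flag variety of the spin group \cite[\S6]{PR1}. As base points we take the images of an Iwahori-fixed point of $\RM^-_{I,k}$. The projections between the $\Fl_J$ are smooth, $\Fl_J$ is closed in $\prod_{j\in J}\Fl_j$, and
\[
\RM^-_{J,k}=\bigcap_{j\in J}\pr_j^{-1}(\RM^-_{j,k}).
\]
By Theorem \ref{thm:input} this is a reduced union of Schubert varieties. The determinant bundle extends $L_j$ to an ample line bundle on $\Fl_j$.

Given words $\mathbf w_1,\dots,\mathbf w_r$ in the simple reflections, the Demazure variety of their concatenation maps to $\Fl_{J_1}\times\dots\times\Fl_{J_r}$ by taking partial products. We call a reduced finite union of such images a \emph{Schubert union}. Let $X$ be one, and let $S\subset\Fl_J$ be a Schubert variety stable under the parahoric group of $\Fl_{J_r}$. Then the twisted product $X\tw S\subset X\times\Fl_J$, which is a bundle over $X$ with fiber $S$, is a Schubert union. So is the graph of the last projection of $X$, and so is a union of Schubert varieties in $\Fl_{\{i,j\}}$ viewed inside $\Fl_i\times\Fl_j$.

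Finitely many Schubert unions are always compatibly Frobenius split in a larger one. To see this, take reduced words $\mathbf w_c$ for large elements that are longest in their double cosets. The image of the Demazure variety is then a twisted product of Schubert varieties. It is normal by \cite[Theorem 8.4]{PR1}, and its structure sheaf is the direct image of that of the Demazure variety. The latter is split compatibly with the subvarieties given by subwords, by the Mehta--Ramanathan criterion; see \cite[\S9]{PR1} and \cite[\S2.2]{BK} (the argument does not require the word to be reduced). This splitting descends, compatibly with the images of those subvarieties.

Consequently, schemes formed from Schubert unions by taking unions and intersections are reduced. Ample bundles on them have no higher cohomology, and restriction of sections of ample bundles is surjective \cite[1.2.1, 1.2.8]{BK}.

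\begin{lemma}\label{lem:extend}
Let $X'\subset X$, $S\subset\Fl_J$ and $\Gamma\subset X\times S$ be Schubert unions. Let $A$ and $B$ be ample line bundles on $X$ and $\Fl_J$. Then every section of $A\boxtimes B$ on $\Gamma$ that vanishes over $X'$ comes from $H^0(X,\CI_{X'}\otimes A)\otimes H^0(S,B)$. In particular, if $X\subset\Fl_J$, then $\CI_{X'}\otimes B$ is globally generated on $X$.
\end{lemma}
\begin{proof}
Choose $S'$ so large that $X\times S\subset X\tw S'$. The given section glues with the zero section on $X'\tw S'$. Extend the result to $X\tw S'$ and restrict it to $X\times S$. For the last assertion, take $\Gamma$ to be the diagonal and use the bundles $B$ and $B^m$ with $m\gg0$.
\end{proof}

\subsection{The defect stratification}
Let $Z_{i,s}\subset\RM^-_{i,k}$ be the reduced locus where $d_i\ge s$, and put
\[
Y_{J,s}=\bigcap_{j\in J}\pr_j^{-1}(Z_{j,s})\subset\Fl_J .
\]
These are Schubert unions. We have $Y_{J,s_0}=\RM^-_{J,k}$, and $Y_{J,s}$ is empty for large $s$. Determinantal equations for the $Z_{i,s}$ are found in \cite{YZZ1,Ya2}. We need their spaces of sections.

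\begin{lemma}\label{lem:linear}
The map $\bigoplus_{s'\ge s}Q_{i,s'}\to H^0(Z_{i,s},L_i)$ is bijective. Hence $Q_{i,s}$ is the space of sections on $Z_{i,s}$ that vanish on $Z_{i,s+2}$, and it generates the ideal of $Z_{i,s+2}$ in $Z_{i,s}$.
\end{lemma}
\begin{proof}
Suppose that $\bar H_{i,-s'}\ne0$. Choose isotropic subspaces $C'\subset\bar\Lambda'_i$ and $C''\subset\bar\Lambda''_i$ of dimensions $(m_i-s')/2$ and $(2N-m_i-s')/2$. Then $\CF_i=C'\oplus C''^\perp$ is a point of $\Mn_{i,k}$ of defect $s'$, at which all forms of level different from $-s'$ vanish. The Pl\"ucker vectors of these points span the dual of $\bar H_{i,-s'}$, because that space is irreducible under $\mathrm O(\bar\Lambda_i')\times\mathrm O(\bar\Lambda_i'')$. (For orthonormal bases, the basic wedges have distinct characters under sign changes and are permuted transitively up to sign.)

If $s'>0$, all these points lie in $\RM^-_{i,k}$. If $s'=0$, each lifts to the generic fiber and so lies in $\RM^+_{i,k}$ or $\RM^-_{i,k}$, and $Q_{i,0}$ vanishes on $\RM^+_{i,k}$. This proves injectivity.

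By \eqref{eq:spin}, $\bigoplus_{s'}Q_{i,s'}$ has dimension $\dim W_-=h^0(\OGr(N,V)_-,\CO(1))$. This equals $h^0(\RM^-_{i,k},L_i)$ by flatness and the vanishing of higher cohomology. So the map is surjective for $s=s_0$, and then for all $s$ by restriction. The last assertion follows from Lemma \ref{lem:extend}.
\end{proof}

Combining the two lemmas, and replacing $a$ by $-a$ to treat $\RM^+$, we obtain the following. Here and below $i=j$ is allowed.

\begin{cor}\label{cor:bilinear}
Let $\Gamma\subset\Fl_{\{i,j\}}$ be a Schubert union lying over $Z_{i,s}$ and over a Schubert union $S\subset\Fl_j$. Every section of $L_i\otimes L_j$ on $\Gamma$ that vanishes over $Z_{i,s+2}$ comes from $Q_{i,s}\otimes H^0(S,L_j)$. If $\Gamma\subset\RM^-_{\{i,j\},k}$, it comes from $Q_{i,s}\otimes\bar H_j$. Moreover, $\bar H_i\otimes\bar H_j$ surjects onto $H^0(\RM^\pm_{\{i,j\},k},L_i\otimes L_j)$.
\end{cor}

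\subsection{Relations}
Put
\[
\Phi_s^{ij}=(Q_{i,s}\otimes\bar H_j)\oplus(\bar H_i\otimes Q_{j,s}).
\]
We call $(f,f')\in\Phi_s^{ij}$ a \emph{bilinear relation} if $f+f'$ vanishes on $Y_{\{i,j\},s}$. On $\RM^-_{I,k}$, consider the map
\begin{equation}\label{eq:pres}
\bigoplus_{i\in I}Q_{i,s}\otimes L_i^{-1}\longrightarrow\CO_{Y_{I,s}} .
\end{equation}
Its image is $\CI_{Y_{I,s+2}}/\CI_{Y_{I,s}}$ by Lemma \ref{lem:linear}. After trivializing $L_i$ and $L_j$, a bilinear relation gives a local section of its kernel.

\begin{prop}\label{prop:relations}
The kernel of \eqref{eq:pres} is generated by the bilinear relations.
\end{prop}
\begin{proof}
\emph{Step 1: the case $I=\{i\}$.} Write $M=\RM^-_{i,k}$, $Z=Z_{i,s}$, $Z'=Z_{i,s+2}$ and $L=L_i$. We may assume that $Z\ne\emptyset$. It suffices to treat an element $f\in Q_{i,s}\otimes H^0(M,L^{m+1})$, $m\ge1$, whose product vanishes on $Z$. Choose Schubert varieties $S',S$ such that
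\[
Z\times M\subset X:=Z\tw S'\subset Z\times S .
\]
Extend $f$ to $Q_{i,s}\otimes H^0(S,L^{m+1})$ and regard it as a section of $L\boxtimes L^{m+1}$ on $X$. It vanishes on the union $X'$ of $Z'\tw S'$ and the diagonal of $Z$. Lemma \ref{lem:extend}, applied to the graph of $X\to S$, gives $f=\sum f_\nu g_\nu$ with $f_\nu\in H^0(X,\CI_{X'}\otimes(L\boxtimes L))$ and $g_\nu\in H^0(S,L^m)$. By Lemma \ref{lem:linear}, the restriction of $f_\nu$ to $Z\times M$ comes from an element of $Q_{i,s}\otimes\bar H_i$ that vanishes on $Z$.

\emph{Step 2.} Let $I$ be arbitrary and fix $i\in I$. Put $Z_j=Z_{j,s+2}$ for $j<i$ and $Z_j=Z_{j,s}$ for $j\ge i$. Let
\[
Y'=\bigcap_j\pr_j^{-1}(Z_j)\subset\Fl_I,\qquad Y'_j=\pr_i^{-1}(Z_i)\cap\pr_j^{-1}(Z_j)\subset\Fl_{\{i,j\}} .
\]
We claim that, on $\RM^-_{I,k}$, the kernel of $Q_{i,s}\otimes L_i^{-1}\to\CO_{Y'}$ is generated by the elements of $Q_{i,s}\otimes\bar H_j$ that vanish on $Y'_j$, for $j\in I$.

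Lift a local section $\kappa$ of this kernel to $\pr_i^{-1}(\RM^-_{i,k})\subset\Fl_I$. Put $X=\pr_i^{-1}(Z_{i,s})$ and $X'=\pr_i^{-1}(Z_{i,s+2})$. The image of $\kappa$ in $\CO_X$ vanishes on $X'\cup Y'$. Since intersections are reduced, the ideal of $X'\cup Y'$ in $X$ is the sum, over $j\ne i$, of the pullbacks of the ideals of
\[
\pr_i^{-1}(Z_{i,s+2})\cup Y_j'\subset\pr_i^{-1}(Z_{i,s})\qquad\text{in }\Fl_{\{i,j\}} .
\]
By Lemma \ref{lem:extend} and Corollary \ref{cor:bilinear}, the $j$-th ideal is generated by elements of $Q_{i,s}\otimes H^0(S,L_j)$, for any sufficiently large $S$. On $\RM^-_{I,k}$ these restrict to elements of the required kind. After subtracting a combination of them, we may assume that $\kappa$ maps to zero in $\CO_X$. The claim now follows from Step 1, because $\pr_i$ is flat.

\emph{Step 3.} Let $(\kappa_j)$ be a local section of the kernel of \eqref{eq:pres}, and let $i$ be the largest index with $\kappa_i\ne0$. The image of $\kappa_j$ vanishes on $Y'$ for $j<i$, so the same holds for $\kappa_i$. Let $f\in Q_{i,s}\otimes\bar H_j$ be one of the generators from Step 2. If $j\ge i$, then $(f,0)$ is a bilinear relation. If $j<i$, the restriction of $f$ to $Y_{\{i,j\},s}$ vanishes over $Z_{j,s+2}$, so Corollary \ref{cor:bilinear} completes $f$ to a bilinear relation $(f,f')$. Subtracting such relations removes $\kappa_i$ and changes only components of smaller index. We conclude by induction on $i$.
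\end{proof}

\section{The order of contact of the spin local models}\label{sec:contact}

For $y\in\Mf_J(k)$, let $\CO_y$ be the local ring of the $\CO$-scheme $\Mf_J$ at $y$. Let $c(y)$ be the least integer $c$ with $\epsilon\pi^c\in\CO_y$. By \eqref{eq:eps} and $\epsilon^2=1$, we have $0\le c(y)\le d(y)$.

\begin{prop}\label{prop:contact}
If $J=\{i,j\}$, then $c(y)=d(y)$.
\end{prop}
\begin{proof}
We begin with two observations, which hold in every rank by Remark \ref{rem:small}.

(a) \emph{If $d(y)>0$, then $c(y)\ge2-s_0$.} By \eqref{eq:both} and the flatness of $\RM^\pm_J$, both components of the generic fiber specialize to $y$. A local ring has no non-trivial idempotent, so $c(y)>0$. Moreover $\CO_y=R_0\oplus\pi R_0$, where $R_0$ is the local ring over $\CO_{F_0}$, and $\epsilon\pi^{s_0}\in R_0[1/\pi_0]$. Hence $c(y)\equiv s_0\bmod2$.

(b) \emph{Suppose that the lattice chain is an orthogonal sum of two chains of even rank, and that $y=y_1\oplus y_2$ with $y_1,y_2$ in the flat closures. Then $c(y)\ge c(y_1)+c(y_2)$.} Direct sum maps the product of the two flat closures to $\Mf_J$, and $\epsilon$ pulls back to $\pm\epsilon_1\epsilon_2$. The germs $\epsilon_1\pi^{c(y_1)}$ and $\epsilon_2\pi^{c(y_2)}$ are non-zero modulo $\pi$, so their exterior product is non-zero modulo $\pi$ at $(y_1,y_2)$. This proves (b).

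The functions $c$ and $d$ are invariant under the smooth group scheme of automorphisms of the polarized chain. By the Bruhat decomposition (\cite[\S3]{Ya1}, \cite[\S4]{YZZ1}), we may therefore assume that every $\CF_\Lambda$ is spanned by standard basis vectors. Let $i\le j$. Attach to each plane $V_c$ the vector
\[
\rho_c=\bigl(\dim(\CF_i\cap V_c)-1,\ \dim(\CF_j\cap V_c)-1\bigr),
\]
where $\CF\cap V_c$ denotes the component of $\CF$ in that plane. Then $\sum\rho_c=0$.

The image of $\CF_i$ in $\bar\Lambda'_i$ and the image of $\CF_i^\perp$ in $\bar\Lambda_i''$ are isotropic. Hence the first entry of $\rho_c$ is $\le0$ for $1\le c\le i$ and $\ge0$ for $c>i$, and $\CF_i\cap V_0=\langle f_2\rangle$ if $s_0=1$. The same holds for $j$ and the second entry. Thus $(d_i(y)-s_0)/2$ and $(d_j(y)-s_0)/2$ count the entries $-1$ in the first and second coordinates. It also follows that $\rho_c\ne(-1,1)$. Finally $\rho_c\ne(1,-1)$, because $\bar\Lambda_i\to\bar\Lambda_j$ is non-zero on each plane.

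The non-zero $\rho_c$ are therefore oriented edges of the triangle with vertices $(0,0),(1,0),(1,1)$. As their sum is zero, they can be partitioned into simple cycles. In a simple cycle, each coordinate takes the value $-1$ at most once. Write $d(y)=s_0+2r$; we may assume that $d(y)>0$. Taking cycles singly or in pairs, we find $r$ disjoint families of hyperbolic planes, each with sum zero and with an entry $-1$ in both coordinates. If $s_0=1$, the remaining planes form one more family. If $s_0=0$, we add them to the first family.

On the span of each family, $y$ induces a point of the naive local model, since the zero sum gives the rank condition. This point has positive defect, so it lies in the flat closure. Now (a) and (b) give $c(y)\ge2r+s_0$.
\end{proof}

\section{Bilinear equations}\label{sec:bilinear}

Put $h=h^0(\OGr(N,V)_\pm,\CO(2))$. This is the dimension of the irreducible complex representation of $\mathrm{SO}_{2N}$ of highest weight $(2,\dots,2,\pm2)$. In this section we prove the following bound.

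\begin{prop}\label{prop:bound}
For $i\le j$, the image of $\bar H_i\otimes\bar H_j$ in $H^0(\Mp_{\{i,j\},k},L_i\otimes L_j)$ has dimension at most $2h$.
\end{prop}

\subsection{An action of \texorpdfstring{$\SL_2\times\SL_2$}{SL2 x SL2}}
Let $U$ be the quadratic $F$-space with hyperbolic basis $u_1,u_1^*,u_2,u_2^*$. The spinor module of $V\otimes U$ is
\[
\mathbb S(V)=\wedge(V_Fu_1\oplus V_Fu_2)=\wedge V_F\otimes\wedge V_F .
\]
So $\CG=\mathrm{Spin}(U)$ acts on $\mathbb S(V)$, and $\mathbb S$ takes orthogonal sums to tensor products of $\CG$-modules. We have $\CG=\SL(E)\times\SL(E')$, where $E=\langle1,u_1\wedge u_2\rangle$ and $E'=\langle u_1,u_2\rangle$.

The zero weight space of the diagonal torus $T\subset\CG$ is $\wedge^NV_F\otimes\wedge^NV_F$. The group $\SL(E')$ acts through its action on $u_1,u_2$. It fixes $\omega\otimes\omega$ for every decomposable $\omega\in\wedge^NV_F$, and its Weyl element acts on the zero weight space by the flip $\tau$ of the two factors. The reflection exchanging $u_1$ and $u_1^*$ interchanges the two factors of $\CG$. It is implemented on $\mathbb S(V)$ by the Hodge operator of the first factor, up to scalars depending on the degrees. Hence $a\otimes1$ exchanges the $\SL(E)$-invariants and the $\SL(E')$-invariants of weight zero. The Weyl element of $\SL(E)$ acts in weight zero by $(a\otimes1)\tau(a\otimes1)=(a\otimes a)\tau$, and the product $w$ of the two Weyl elements acts by $a\otimes a$.

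In characteristic zero, skew Howe duality for $(\mathrm O_{2N},\mathfrak{so}_4)$ \cite{Ho} says that each multiplicity space of $\CG$ in $\mathbb S(V)$ is irreducible under $\mathrm O(V)$. The invariants contain $\omega\otimes\omega$ for every Lagrangian $\omega$, so they are spanned by these vectors. Thus
\begin{equation}\label{eq:howe}
\dim\mathbb S(V)^\CG=2h\qquad\text{in characteristic zero.}
\end{equation}

Let $\mathbb L=\wedge\Lambda_i\otimes\wedge\Lambda_j\subset\mathbb S(V)$. A superscript on a lattice will denote its intersection with the invariants of the generic fiber.

\begin{lemma}\label{lem:gortz}
At every $R$-point of $\Mn_{\{i,j\}}$, the line $\wedge^N\CF_i\otimes\wedge^N\CF_j$ lies in $\mathbb L^{T,\SL(E')}\otimes R$ and in $\mathbb L^{T,\SL(E)}\otimes R$.
\end{lemma}
\begin{proof}
Dropping the duality condition embeds the naive model in a standard local model for $\mathrm{GL}_{2N}$, which is flat \cite{Go}. A linear form that kills $\mathbb L^{T,\SL(E')}$ vanishes on the generic fiber of that model, hence on all of it. The same argument for the pair $(\Lambda_i^\vee,\Lambda_j)$, transported by $a\otimes1$, gives the second assertion.
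\end{proof}

We use the bases $(1,\pi^{-1}u_1\wedge u_2)$ of $E$ and $(u_1,\pi^{-1}u_2)$ of $E'$. Then $U\cong E\otimes E'$ becomes the space of $2\times2$ matrices, with $(g,g')$ acting by $X\mapsto gXg'^t$. Define lattices $E_1,E_2\subset E$, $E_3\subset E'$ and $E_4\subset U$, with general elements
\[
\sigma_1=\binom{x_1}{\pi y_1},\qquad\sigma_2=\binom{\pi y_2}{x_2},\qquad\sigma_3=\binom{x_3}{\pi y_3},\qquad\begin{pmatrix}q_1&\pi t_1\\ \pi t_2&q_2\end{pmatrix}.
\]
Put $\mathbf H=\prod_{c=1}^4\SL(E_c)$. The group $\CG$ maps diagonally to $\mathbf H_F$.

\begin{lemma}\label{lem:lattice}
Compatibly with the action of $\CG$ on generic fibers, $\mathbb L$ is isomorphic to a direct sum of tensor products of copies of $E_1,E_2,E_3$ and exterior powers of $E_4$.
\end{lemma}
\begin{proof}
Choose orthonormal bases of $\Lambda_j''$ and of $\pi\Lambda_i'$. Together with the planes $V_c$, $i<c\le j$, they decompose $V_F$ compatibly with $\Lambda_i$ and $\Lambda_j$. A line of the first kind contributes the factor $\wedge\langle u_1,u_2\rangle=E_1\oplus E_3$. A line of the second kind contributes $\wedge\langle\pi^{-1}u_1,\pi^{-1}u_2\rangle=\pi^{-1}(E_2\oplus E_3)$.

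A plane contributes $\wedge\langle e_cu_1,e'_cu_1,\pi^{-2}e_cu_2,e_c'u_2\rangle$. This is a spinor module for the self-dual lattice
\[
e_cU_1\oplus e_c'U_1^\vee,\qquad U_1=\langle u_1,u_1^*,\pi^{-2}u_2,u_2^*\rangle .
\]
The Clifford algebra of that lattice is a matrix algebra, so the factor is isomorphic to $\wedge U_1$. The integral matrices correspond to the lattice $\langle u_1,u_1^*,\pi^{-1}u_2,\pi u_2^*\rangle$, and the last two vectors span the diagonal matrices. Hence $U_1=\pi^{-1}E_4$.
\end{proof}

Let $\xi_1(z)=\left(\begin{smallmatrix}1&0\\ \pi z&1\end{smallmatrix}\right)$ and $\xi_2(z)=\left(\begin{smallmatrix}1&\pi z\\0&1\end{smallmatrix}\right)$ in $\SL(E)$, and let $\xi_3,\xi_4$ be the same matrices in $\SL(E')$. These subgroups and $T$ map to $\mathbf H$ over $\CO$. Modulo $\pi$ the $\xi_c(z_c)$ commute, and they give the following action of $\mathbb G_a^4$:
\begin{equation}\label{eq:unip}
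y_c\mapsto y_c+z_cx_c\quad(c\le3),\qquad t\mapsto t+Zq,\quad Z=\begin{pmatrix}z_3&z_2\\ z_1&z_4\end{pmatrix}.
\end{equation}
Let $\nu$ be the cocharacter of $\mathbf H$ that is trivial on $E_4$ and gives the functions $x_c,y_c$ the degrees $1,-1$. Represent both Weyl elements by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then $w=w_0\nu(\pi)$, where $w_0\in\mathbf H(\CO)$ reverses $\nu$-degrees.

For an $\mathbf H_k$-module $M$, let $\CS(M)$ be the space of vectors $m$ such that
\begin{itemize}
\item $m$ is fixed by $T$ and by $\mathbb G_a^4$;
\item $m$ has no component of negative $\nu$-degree, and its component of degree zero is fixed by $w_0$.
\end{itemize}
The functor $\CS$ is left exact. The lattice $\mathbb L^{T,w}$ is spanned by the vectors $m+\pi^dw_0m$, with $m\in\mathbb L^T$ of degree $d\ge0$. So the paired spin condition and Lemma \ref{lem:gortz} show that
\begin{equation}\label{eq:inS}
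\wedge^N\CF_i\otimes\wedge^N\CF_j\subset\CS(\bar{\mathbb L})\otimes_kR\qquad\text{on }\Mp_{\{i,j\},k}.
\end{equation}

\subsection{Lifting invariants}
The lattices $E_c$ and the groups above make sense over any discrete valuation ring with uniformizer $\pi$ and residue field $k$, and $\CS$ depends only on $k$. In this subsection we may therefore take $\CO$ to be of characteristic zero. Let $H^0(\lambda)$ be the induced $\mathbf H$-module of highest weight $\lambda$.

\begin{lemma}\label{lem:lift}
Every element of $\CS(H^0(\lambda)\otimes k)$ lifts to $H^0(\lambda)^\CG$.
\end{lemma}
\begin{proof}
The ring $\CR=\bigoplus_\lambda H^0(\lambda)$ is the coordinate ring of the tuples $(\sigma_1,\sigma_2,\sigma_3,v,\omega,v')$, where $(v,\omega,v')\in E_4\times\wedge^2E_4\times E_4^*$ lies in the multicone over the flag variety. Consider the slice on which $\omega$ is $\delta$ times the Pl\"ucker vector of the plane $t=0$, $v=\mathrm{diag}(q_1,q_2)$ and $v'=r_1t_1+r_2t_2$. It is an affine space with coordinates $\delta,q,r,x,y$. It is stable under $T,\nu,w_0$, and $w$ sends $\delta$ to $-\delta$.

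Modulo $\pi$, the translates of the slice under \eqref{eq:unip} are dense. So restriction to the slice is injective on the $\mathbb G_a^4$-invariants of $\bar\CR$. In particular, an element of $\CR[1/\pi]^\CG$ with integral restriction lies in $\CR$. Let $\CA\subset F[\delta,q,r,x,y]$ be the ring of restrictions of $\CR[1/\pi]^\CG$, and let $\bar\CA$ be the reduction of its integral part. It suffices to show that the restriction of each $f\in\CS(H^0(\lambda)\otimes k)$ lies in $\bar\CA$. Put
\[
\Delta_1=q_1x_2y_3+q_2y_2x_3,\quad\Delta_2=r_1x_1y_3+r_2y_1x_3,\quad\Delta_3=q_2r_1x_1y_2-q_1r_2y_1x_2 .
\]

\emph{Step 1: the restriction of $f$ is a polynomial in the $\Delta_c$ and in}
\begin{equation}\label{eq:gens}
\delta,\ q_1,\ q_2,\ r_1,\ r_2,\ x_1,\ x_2,\ x_3,\ \delta y_1,\ \delta y_2,\ \delta y_3 .
\end{equation}
Let $m$ be the degree of $f$ in $\omega$. The restriction is $\delta^m\sum_gP_g$, where $P_g\in k[q,r,x,y]$ is homogeneous of degree $g$ in $y$. It is enough to show that $P_g\in\mathfrak a^{g-m}$ for $g>m$, where $\mathfrak a=(\Delta_1,\Delta_2,\Delta_3)$.

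Apply \eqref{eq:unip} with $Z=z\left(\begin{smallmatrix}-q_2r_2&q_1r_2\\ q_2r_1&-q_1r_1\end{smallmatrix}\right)$. This fixes $v$ and $v'$, and it moves $\omega$ linearly in $z$ because $\det Z=0$. By invariance of $f$, the polynomial $\sum_gP_g(y-zy^0)$ has degree at most $m$ in $z$, where
\[
y^0=(q_2r_1x_1,\ q_1r_2x_2,\ -q_2r_2x_3).
\]
By homogeneity the same holds for each $P_g$. After inverting all of $q,r,x$, the forms $\Delta_1,\Delta_2,y_3$ are a basis of the linear forms in $y$, and the first two vanish at $y^0$. Hence $P_g\in\mathfrak a^{g-m}$ in this localization.

Up to sign, the $\Delta_c$ are the maximal minors of
\[
\begin{pmatrix}r_1x_1&q_1x_2&x_3\\ r_2y_1&q_2y_2&-y_3\end{pmatrix}.
\]
Its entries are monomials in disjoint sets of variables, so it is a flat pullback of the generic $2\times3$ matrix. For the generic matrix, the powers of the ideal of maximal minors are primary \cite[(9.18)]{BV}. Therefore every entry, and hence every variable, is a non-zero-divisor modulo $\mathfrak a^{g-m}$. This proves Step 1.

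\emph{Step 2: some elements of $\CA[\delta]$.} The elements $v,v'$ give equivariant maps $E\to E'$ and $E'\to E$. On the slice these are monomial matrices whose entries are non-zero constants times $q_1,q_2$, respectively $r_1,r_2$. Up to constants,
\[
v\sigma_2=(q_1x_2,-\pi q_2y_2)^t,\qquad v'\sigma_1=(r_1x_1,-\pi r_2y_1)^t .
\]
The determinants formed from these two vectors and $\sigma_3$ show that $\Delta_c\in\CA$. Through $\wedge^2U=\mathfrak{sl}(E)\oplus\mathfrak{sl}(E')$, suitably normalized, $\omega$ acts on $E$ and on $E'$ by $\mathrm{diag}(\delta,-\delta)$. Taking determinants gives $\delta^2,q_1q_2,r_1r_2\in\CA$.

Call the $x_c,y_c$ spinor coordinates. Their $T$-weights are $(\pm1,0)$ and $(0,\pm1)$. The weights of $q_1,q_2$ are $\pm(1,1)$, those of $r_1,r_2$ are $\pm(1,-1)$, and $\delta$ has weight zero. Call a monomial of weight zero \emph{elementary} if it is a product of two spinor coordinates, at most one $q_c$ and at most one $r_c$.

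If $\beta$ is elementary, then $\delta\beta\in\CA[\delta]$. Indeed, applying $\delta\pm\omega$ to the appropriate $\sigma_c$ isolates $\delta$ times the first spinor coordinate of $\beta$. Next apply $v$ if $\beta$ contains a $q_c$, and $v'$ if it contains an $r_c$. Finally take the determinant with the vector containing the second spinor coordinate. The result is a non-zero multiple of a monomial of weight zero, and the weights force this monomial to be $\delta\beta$.

Every monomial of weight zero is a product of elementary monomials and of $\delta$, $q_1q_2$, $r_1r_2$. To see this, remove the latter factors and all pairs of spinor coordinates of opposite weights. What remains involves at most one $q_c$ and at most one $r_{c'}$, each to some power. Group these into factors $q_cr_{c'}$ and either factors $q_c$ or factors $r_{c'}$. The weights of these factors lie in one closed quadrant, and each is a sum of two spinor weights. So the remaining spinor coordinates can be distributed among the factors, two to each.

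\emph{Step 3.} Let $\mu$ be a monomial of weight zero in the elements \eqref{eq:gens}, containing $2g$ spinor coordinates. If its $\nu$-degree is $0$ or $2$, then at least $g-1$ of these coordinates are $y$'s, so $\delta^{g-1}$ divides $\mu$. By Step 2,
\[
\mu\in\delta^{-1}\CA[\delta]=\delta^{-1}\CA\oplus\CA .
\]
Since $w$ fixes $\CA$ and negates $\delta$, it follows that $\mu+w\mu=\mu+\pi^{\deg\mu}w_0\mu$ lies in $\CA$. Thus $\mu+w_0\mu\in\bar\CA$ in degree $0$, and $\mu\in\bar\CA$ in degree $2$. Elementary monomials have degree $0$ or $\pm2$. Hence any $\mu$ of positive degree is a product of monomials of the same kind of degree $2$, and it lies in $\bar\CA$.

The $\Delta_c$ have weight and degree zero and are fixed by $w_0$. By Step 1 and the definition of $\CS$, the restriction of $f$ is a $k[\Delta_1,\Delta_2,\Delta_3]$-linear combination of monomials $\mu$ of positive degree and of sums $\mu+w_0\mu$ of degree zero. Here we use $p\neq2$. So it lies in $\bar\CA$.
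\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
By Lemma \ref{lem:lattice} and \cite[II.4.21]{Ja}, the $\mathbf H_k$-module $\bar{\mathbb L}$ has a filtration by modules $H^0(\lambda)\otimes k$. The multiplicities are determined by the character, so they are the same as in characteristic zero. Left exactness of $\CS$, Lemma \ref{lem:lift} and \eqref{eq:howe} give $\dim\CS(\bar{\mathbb L})\le2h$. Now apply \eqref{eq:inS}.
\end{proof}

\section{Flatness of the paired spin local model}\label{sec:flat}

\subsection{The case of at most two vertex lattices}
Let $J=\{i,j\}$, and let $A$ be the image of $\bar H_i\otimes\bar H_j$ in $H^0(\Mp_{J,k},L_i\otimes L_j)$. Define
\[
\Theta:\Phi_s^{ij}\to A,\qquad\Theta(f,f')=(\theta\otimes1)f+(1\otimes\theta)f',
\]
and put $A_s=\sum_{s'\ge s}\Theta(\Phi^{ij}_{s'})$.

\begin{prop}\label{prop:two}
An element $(f,f')\in\Phi^{ij}_s$ is a bilinear relation if and only if $\Theta(f,f')\in A_{s+2}$.
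\end{prop}
\begin{proof}
Suppose that $\Theta(f,f')\in A_{s+2}$ and that $f+f'$ does not vanish at some $y\in Y_{J,s}(k)$. Lift $f,f'$ to $H_{i,-s}\otimes H_j$ and $H_i\otimes H_{j,-s}$, and trivialize the line bundles at $y$. Then $u=f+f'$ is a unit of $\CO_y$, and $\Theta(f,f')=\epsilon\pi^su$ by \eqref{eq:eps}. So $\epsilon\pi^s\in\CO_y$. By \eqref{eq:eps} again, the elements of $A_{s+2}$ lift to multiples of $\epsilon\pi^{s+2}$, and so they vanish in $\CO_y/\pi$. Hence $\epsilon\pi^{s-1}\in\CO_y$. This contradicts Proposition \ref{prop:contact}, because $d(y)\ge s$.

Thus $\Theta(f,f')\mapsto f+f'$ is a well-defined map
\begin{equation}\label{eq:graded}
A_s/A_{s+2}\longrightarrow H^0(Y_{J,s},\CI_{Y_{J,s+2}}\otimes L_i\otimes L_j).
\end{equation}
It is surjective by two applications of Corollary \ref{cor:bilinear}. A section in the target agrees over $Z_{j,s+2}$ with an element of $Q_{i,s}\otimes\bar H_j$, and the difference comes from $\bar H_i\otimes Q_{j,s}$.

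Summing over $s$, we get $\dim A_{s_0}\ge h^0(\RM^-_{J,k},L_i\otimes L_j)=h$. In addition, $A/A_{s_0}$ surjects onto $H^0(\RM^+_{J,k},L_i\otimes L_j)$, which also has dimension $h$. But $\dim A\le2h$ by Proposition \ref{prop:bound}. So every map \eqref{eq:graded} is injective, which is the remaining implication.
\end{proof}

\subsection{General parahoric case}
Let $\CN_s$ be the ideal of $\CO_{\Mp_{I,k}}$ generated by the $\theta Q_{i,s'}$ with $i\in I$ and $s'\ge s$. Thus $\CN_{s_0}$ is the ideal of $\RM^+_{I,k}$, and $\CN_s=0$ for large $s$. The next theorem contains Theorem \ref{thm:main}(1).

\begin{thm}\label{thm:flat}
The scheme $\Mp_I$ is flat, and $\theta$ induces isomorphisms
\[
\CI_{Y_{I,s+2}}/\CI_{Y_{I,s}}\xrightarrow{\ \sim\ }\CN_s/\CN_{s+2}.
\]
\end{thm}
\begin{proof}
Let $\alpha\in\theta Q_{i,s}$, and let $\beta$ lie in $\bar H^+_{j,0}$ or have positive level. If the sum of the levels is positive, then $\alpha\beta=0$ by \eqref{eq:pair}. Otherwise both levels are zero, and \eqref{eq:pair} reads $\alpha\beta=-\alpha\beta$. So the ideal of $\RM^-_{I,k}$ annihilates $\CN_{s_0}$, and $\theta$ defines a surjection
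\[
\bigoplus_{i\in I}Q_{i,s}\otimes L_i^{-1}\longrightarrow\CN_s/\CN_{s+2}
\]
of sheaves on $\RM^-_{I,k}$. It kills the bilinear relations, by Proposition \ref{prop:two} pulled back along $\Mp_I\to\Mp_{\{i,j\}}$. By Proposition \ref{prop:relations} it factors through $\CI_{Y_{I,s+2}}/\CI_{Y_{I,s}}$.

Let $P$ denote the Hilbert polynomial with respect to $\bigotimes_iL_i$. For large values of the argument,
\[
P(\Mp_{I,k})=P(\RM^+_{I,k})+\sum_sP(\CN_s/\CN_{s+2})\le P(\RM^+_{I,k})+P(\RM^-_{I,k})=P(\Mf_{I,k}).
\]
The last equality holds because the three schemes are flat and it holds for their generic fibers. As $\Mf_{I,k}\subset\Mp_{I,k}$, these two schemes coincide and all our surjections are isomorphisms. Finally, let $\mathcal J$ be the ideal of $\Mf_I$ in $\Mp_I$. Flatness of $\Mf_I$ gives $\mathcal J/\pi\mathcal J=0$. Since $\mathcal J$ is killed by a power of $\pi$, it is zero.
\end{proof}

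\subsection{The naive local model}
\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Theorem \ref{thm:flat}, $\Mn_I$ is flat if and only if \eqref{eq:pair} holds on it.

Let $I=\{i\}$. The lattice $\mathbb L^{T,\SL(E)}$ is fixed by $(a\otimes a)\tau$, so it is killed by the forms $\alpha\otimes\beta-\pi^{\ell+\ell'}\theta\beta\otimes\theta\alpha$. By Lemma \ref{lem:gortz}, those with $\ell+\ell'\ge0$ vanish on $\wedge^N\CF_i\otimes\wedge^N\CF_i$. This is \eqref{eq:pair}.

Now suppose that $I$ contains $i<j$. Take the $\CO$-point given by the Lagrangian spanned by $e_1,\dots,e_n$ and, if $s_0=1$, an isotropic line in $V_0\otimes F$. We may assume that it lies in $\RM_I^+$. Reduce it to $R=\CO/\pi_0$, and modify its component in the plane $V_j$ as follows. In the lattice $\langle e_j,e_j'\rangle$ keep the line spanned by $e_j$, but in $\langle\pi_0^{-1}e_j,e'_j\rangle$ take the line spanned by $e'_j$. Extend this by periodicity. Each of the two lines is isotropic and maps to zero in the next lattice, so we obtain a point of $\Mn_I(R)$.

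The module $\CF_i$ is unchanged, while $\CF_j$ has been moved by a reflection of $\Lambda_j$. So \eqref{eq:spin} holds with the sign $+$ at $i$ and with the sign $-$ at $j$. Both defects equal $s_0$, so there are $\alpha\in H_{i,-s_0}$ and $\beta\in H_{j,-s_0}$ that are invertible at this point. Then
\[
\theta\alpha\cdot\beta-\alpha\cdot\theta\beta=2\pi^{s_0}\alpha\beta\ne0\quad\text{in }R,
\]
and \eqref{eq:pair} fails.
\end{proof}

\subsection{Singularities}
\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Suppose that $\min(m_i,2N-m_i)\le1$ for some $i$. Then only the levels $\pm s_0$ occur in $H_i$, so $\epsilon\pi^{s_0}$ is a regular function on $\Mp_I$ by \eqref{eq:eps}. If $s_0=0$, this gives $\Mp_I=\RM_I^+\sqcup\RM^-_I$. If $s_0=1$, then $\epsilon\pi$ is a square root of $\pi_0$ on the $\CO_{F_0}$-scheme $\Mp_\CL$. It makes that scheme a flat closed $\CO$-subscheme of $\Mn_I$ with generic fiber $\OGr(N,V)_+$, so $\Mp_\CL\cong\RM_I^+$. In both cases Theorem \ref{thm:input} applies.

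Otherwise, refine $\CL$ to a complete self-dual chain over $\CO_{F_0}$, and let $\CF_\Lambda$ be the image of the member of colength $N$ in $\Lambda$. This point has $d_i=\min(m_i,2N-m_i)\ge2$ for all $i$. So the largest $s$ with $Y_{I,s}\ne\emptyset$ is at least $2$.

The scheme $\RM^-_{I,k}$ is the union of the Schubert cells indexed by the admissible set (\cite[\S4]{Ya1}, \cite[\S4.3]{YZZ1}). Its open cells are those of translation elements, where each $\CF_i$ meets each plane in a line and $d=s_0$. Hence $Y_{I,s}$ is nowhere dense. By Theorem \ref{thm:flat}, $\CN_s\cong\CO_{Y_{I,s}}$ is a non-zero ideal with nowhere dense support. So the special fiber has an embedded component, and the flat scheme $\Mp_\CL$ does not satisfy Serre's condition $S_2$.
\end{proof}

\section{Applications}\label{sec:app}

Consider a PEL datum of type D attached to a definite quaternion algebra $\mathbf B$ over $\mathbb Q$ and a skew-hermitian $\mathbf B$-module of rank $N\ge2$, as in \cite[\S8]{YZZ1}. Let $p$ be an odd prime at which $\mathbf B$ splits. By Morita equivalence, a self-dual chain of $M_2(\mathbb Z_p)$-lattices corresponds to a self-dual chain $\CL$ in a quadratic $\mathbb Q_p$-space of dimension $2N$. We put no condition on this quadratic space. Let $\mathscr G$ be the smooth group scheme of similitudes of $\CL$, and let $\mathbf K=\mathscr G(\mathbb Z_p)\mathbf K^p$ with $\mathbf K^p$ sufficiently small.

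Let $\mathscr A_{\mathbf K}^{\rm naive}$ be the moduli scheme over $\mathbb Z_p$ of \cite[Definition 6.9]{RZ}. The Hodge filtration defines a smooth morphism $\mathscr A_{\mathbf K}^{\rm naive}\to[\Mn_\CL/\mathscr G]$; see \cite{RZ} and \cite[Theorem 2.2]{Pa}. Since $\mathscr G$ preserves $\Mp_\CL$, the paired spin condition on the Hodge filtration does not depend on a trivialization of the de Rham homology. It defines a closed subscheme $\mathscr A^{\rm pair}_{\mathbf K}$, and Theorem \ref{thm:main} gives the following.

\begin{cor}
The scheme $\mathscr A^{\rm pair}_{\mathbf K}$ is flat over $\mathbb Z_p$, and it is the schematic closure of the generic fiber of $\mathscr A^{\rm naive}_{\mathbf K}$. If $\CL$ contains only one vertex lattice, then $\mathscr A^{\rm naive}_{\mathbf K}$ is itself flat over $\mathbb Z_p$.
\end{cor}

By the local model diagram of \cite[Chapter 3]{RZ}, the same condition cuts out the flat closure in the corresponding Rapoport--Zink spaces.

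\end{document}
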